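\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The Minkowski problem for the Bergman kernel]{Equality in the Brunn--Minkowski inequality and the Minkowski problem for the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25, 52A40; Secondary 32U05, 52A20.}
\keywords{Bergman kernel, Brunn--Minkowski inequality, Minkowski problem, Hadamard formula, convex domain.}

\begin{abstract}
We determine all cases of equality in Berndtsson's variation theorem for convex families of weighted domains in $\C^n$, with no boundedness or smoothness assumption. This answers a question of Xiong [arXiv:2407.19254] on the strict logarithmic convexity of weighted Bergman kernels. It also shows that the Brunn--Minkowski inequality for the Bergman kernel is an equality only for homothetic pointed domains. We then prove Hadamard's variational formula on every bounded convex domain and solve the associated Minkowski problem. Every finite measure on the sphere that is not carried by a closed hemisphere is the Bergman area measure of exactly one bounded convex domain containing the origin, and this domain depends continuously on the measure.
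\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

\subsection{Background and motivation}
The Brunn--Minkowski inequality for convex bodies is an equality precisely for homothetic bodies. This fact gives uniqueness in Minkowski's problem of recovering a body from the first variation of its volume; see \cite{Sch}. The functional form of the inequality is due to Pr\'ekopa \cite{Pr}, and its equality case to Dubuc \cite{Du}.

There is a parallel theory for several functionals of potential theory. Borell \cite{Bo} proved the inequality for Newtonian capacity. Caffarelli, Jerison, and Lieb \cite{CJL} found the equality case, and Jerison \cite{J} solved the corresponding Minkowski problem. Colesanti \cite{Co} treated equality for the first Dirichlet eigenvalue and the torsional rigidity. Recently, Le \cite{Le} settled the equality case for the Monge--Amp\`ere eigenvalue on general bounded convex domains. Each of these functionals comes from a scalar elliptic boundary value problem.

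In complex analysis, the role of Pr\'ekopa's theorem is played by the plurisubharmonic variation of the Bergman kernel. It is due to Maitani and Yamaguchi \cite{MY} for one-dimensional fibers and to Berndtsson \cite{B06} in general. Rigidity in the case of equality was studied in \cite{MY} for smooth families of Riemann surfaces, by Berndtsson \cite{B15} on compact manifolds, and by X.~Wang \cite{W} for smooth families of strongly pseudoconvex domains.

Let $K_{D,\varphi}$ be the diagonal Bergman kernel of $D\subset\C^n$ with weight $e^{-\varphi}$, and put $K_D=K_{D,0}$. Xiong \cite[Theorem~1.1 and Corollary~1.4]{X} deduced from Berndtsson's theorem that $\log K_{D,\varphi}$ is convex when $D$ and $\varphi$ are convex, and that
\begin{equation}\label{eq:BM}
K_{D_0+D_1}(p_0+p_1)^{-\frac1{2n}}\ge K_{D_0}(p_0)^{-\frac1{2n}}+K_{D_1}(p_1)^{-\frac1{2n}}
\end{equation}
for convex domains $D_0,D_1\subset\C^n$ and points $p_j\in D_j$. In the plane, $K_D^{-1/2}$ is a multiple of the conformal radius, whose concavity goes back to Minda and Wright \cite{MW}. Xiong \cite[Theorem~1.2]{X} also proved that $\log K_{D,\varphi}$ is strictly convex when $D$ is bounded, and characterized strict convexity when $\varphi=0$.

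Three questions remain. The first is raised explicitly in \cite{X}, after Theorem~1.2. The other two are the standard companions of an inequality such as \eqref{eq:BM}, and we know of no earlier treatment of them for $n\ge2$.

\begin{problem}
For which convex $D$ and $\varphi$ is $\log K_{D,\varphi}$ strictly convex? When does equality hold in \eqref{eq:BM}? Which measures arise as the first variation of the Bergman kernel of a convex domain, and do they determine the domain?
\end{problem}

\subsection{Main results}
Let $J\subset\R$ be an open interval. A \emph{convex family} over $J$ consists of a convex open set $\mathcal D\subset J\times\C^n$ containing $J\times\{0\}$ and a convex function $\Phi:\mathcal D\to\R$. Set
\[
D_t=\{z:(t,z)\in\mathcal D\},\qquad \Phi_t=\Phi(t,\cdot),\qquad k(t)=K_{D_t,\Phi_t}(0).
\]
By Berndtsson's theorem, $\log k$ is either finite and convex or identically $-\infty$.

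\begin{theorem}\label{thm1}
Let $(\mathcal D,\Phi)$ be a convex family with $k>0$, and let $c\in\R$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\log k$ is affine on $J$ with slope $c$;
\item $\mathcal D=J\times D$ and $\Phi(t,z)=\varphi(z)+ct$ for a convex domain $D$ and a convex function $\varphi$ on $D$.
\end{enumerate}
\end{theorem}

In Pr\'ekopa's theorem, a weight moving by translation gives equality. Theorem~\ref{thm1} shows that the Bergman kernel allows no motion at all. It answers the first two questions.

\begin{theorem}\label{thm2}
Let $\varphi$ be a real-valued convex function on a convex domain $D\subset\C^n$, with $K_{D,\varphi}\not\equiv0$. Then $\log K_{D,\varphi}$ is strictly convex if and only if $D$ contains no real line on which $\varphi$ is affine.
\end{theorem}

\begin{theorem}\label{thm3}
Let $D_0,D_1\subset\C^n$ be convex domains, possibly unbounded, and let $p_j\in D_j$ satisfy $K_{D_j}(p_j)>0$. Equality holds in \eqref{eq:BM} if and only if $D_1-p_1=\lambda(D_0-p_0)$ for some $\lambda>0$.
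\end{theorem}

For the third question, let $\mathcal K$ be the set of bounded convex domains in $\C^n$ containing $0$, with the Hausdorff distance between closures. Let $\Sp$ be the unit sphere and $z\cdot\nu$ the real scalar product. For $D\in\mathcal K$, denote by $h_D$ the support function, by $\sigma$ the surface measure of $\partial D$, and by $\nu_D$ the outer unit normal. Put
\[
M(D)=\frac1{K_D(0)},\qquad F_D=\frac{K_D(\cdot,0)}{K_D(0)},
\]
where $K_D(\cdot,0)$ is the reproducing kernel at $0$. Lemma~\ref{lem:trace} shows that $F_D$ has radial boundary values $F_D^*\in L^2(\sigma)$. We define the \emph{Bergman area measure} $S_D$ on $\Sp$ by
\[
\int_\Sp f\,dS_D=\int_{\partial D}f(\nu_D)\,|F_D^*|^2\,d\sigma\qquad(f\in C(\Sp)).
\]
By Proposition~\ref{prop:had}, it is the first variation of $M$. Let $\mathcal M$ be the set of finite positive Borel measures on $\Sp$ that are not carried by any closed hemisphere, with the weak topology.

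\begin{theorem}\label{thm4}
The map $D\mapsto S_D$ is a homeomorphism of $\mathcal K$ onto $\mathcal M$.
\end{theorem}

In contrast with the problems for volume and capacity, there is no barycenter condition, and the solution is unique without any normalization by translation.

To prove Theorem~\ref{thm1}, we show that equality forces a comparison principle for $\Phi$. The fiberwise Legendre transform is then subharmonic along complex lines, while convexity makes it concave in $t$. This gives the result when the domain of the transform has interior points, and a Fourier decomposition handles the remaining case. That complex interpolation improves on Minkowski addition was observed for balanced bodies by Cordero-Erausquin \cite{CE}. Theorem~\ref{thm4} follows the variational scheme of Minkowski and Aleksandrov, as in \cite{J,Sch}. Its analytic input is the Hadamard formula of Section~\ref{sec4}.

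\section{A comparison principle and the Legendre transform}\label{sec2}

Let $A^2(D,\varphi)$ be the space of holomorphic functions on $D$ with $\|f\|^2=\int_D|f|^2e^{-\varphi}dV<\infty$. If $K_{D,\varphi}(0)>0$, then $1/K_{D,\varphi}(0)$ is the least value of $\|f\|^2$ subject to $f(0)=1$. We call the unique minimizer $F$ the \emph{extremal}. It is orthogonal to the functions vanishing at $0$, so
\begin{equation}\label{eq:pyth}
\|f\|^2=\|F\|^2+\|f-F\|^2\qquad\text{whenever } f(0)=1.
\end{equation}
If $0\in D\subsetneq E$ are convex domains and $K_E(0)>0$, then $E\setminus D$ has interior points. Restricting the extremal of $E$ therefore gives
\begin{equation}\label{eq:strict}
K_E(0)<K_D(0).
\end{equation}

We use Berndtsson's theorem \cite[Theorem~1.1]{B06} in the following form. \emph{If $W\subset\C_\zeta\times\C^n_z$ is a pseudoconvex domain with fibers $W_\zeta$, and $\psi$ is plurisubharmonic on $W$, then $\log K_{W_\zeta,\psi(\zeta,\cdot)}(z)$ is plurisubharmonic on $W$ or identically $-\infty$.} To a convex family we attach the convex domain
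\[
W=\{(\zeta,z):(\re\zeta,z)\in\mathcal D\},
\]
and we regard $\Phi$ as a plurisubharmonic function on $W$.

\begin{lemma}\label{lem:comp}
Suppose that $k>0$ and $\log k$ is affine. Let $\Delta$ be a closed disk with center $\zeta_0$ in $J+i\R$, and let $\Psi$ be continuous and plurisubharmonic on $W$. If $\Psi\le\Phi$ on the fibers over $\partial\Delta$, then $\Psi\le\Phi$ on the fiber over $\zeta_0$.
\end{lemma}

\begin{proof}
Put $\widetilde\Phi=\max(\Phi,\Psi)$, and let $\widetilde k(\zeta)$ be the kernel at $0$ of $W_\zeta$ with this weight. Then $\widetilde k(\zeta)\ge k(\re\zeta)>0$, with equality on $\partial\Delta$. The function $\log\widetilde k$ is subharmonic and $\log k(\re\zeta)$ is harmonic. Hence $\widetilde k(\zeta_0)\le k(t_0)$, where $t_0=\re\zeta_0$. For the extremal $F$ of $(D_{t_0},\Phi_{t_0})$ we obtain
\[
\frac1{k(t_0)}\le\frac1{\widetilde k(\zeta_0)}\le\int_{D_{t_0}}|F|^2e^{-\widetilde\Phi(\zeta_0,\cdot)}dV
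\le\int_{D_{t_0}}|F|^2e^{-\Phi_{t_0}}dV=\frac1{k(t_0)}.
\]
Since $F\ne0$ almost everywhere and both weights are continuous, they coincide on this fiber.
\end{proof}

We recall a fact of convex geometry \cite[Section~8]{R}: if a convex open set contains a ray, it contains the parallel ray from each of its points. We apply this to the open epigraph
\[
\mathcal E=\{(t,z,y)\in\mathcal D\times\R:y>\Phi(t,z)\}.
\]
Let $L$ be the set of $v\in\C^n$ such that $\Phi_t$ is affine on a set $z+\R v\subset D_t$ for some $t$ and $z$. For $v\in L$, the set $\mathcal E$ is invariant under translations along $(0,v,\gamma(v))$, where $\gamma(v)$ is the slope. Thus $L$ is a real subspace, $\gamma$ is real linear, and
\begin{equation}\label{eq:lin}
D_t+v=D_t,\qquad \Phi_t(z+v)=\Phi_t(z)+\gamma(v)\qquad(t\in J,\ v\in L).
\end{equation}

\begin{proposition}\label{prop:nolines}
If $L=\{0\}$, then \textup{(i)} implies \textup{(ii)} in Theorem~\ref{thm1}.
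\end{proposition}

\begin{proof}
Write $\langle z,\xi\rangle=\sum z_j\xi_j$ and consider the Legendre transform
\[
u(t,\xi)=\sup_{z\in D_t}\bigl(\re\langle z,\xi\rangle-\Phi_t(z)\bigr)\in(-\infty,+\infty].
\]
It is convex in $\xi$, and it is concave in $t$ by the joint convexity of $\Phi$. Since $J$ is open, concavity shows that the nonempty convex set $\{\xi:u(t,\xi)<\infty\}$ does not depend on $t$. Let $B$ be its interior.

The biconjugate
\[
\Phi_t^{**}(z)=\sup_\xi\bigl(\re\langle z,\xi\rangle-u(t,\xi)\bigr)
\]
equals $\Phi_t$ on $D_t$, and $D_t$ is the interior of the set where it is finite \cite[Theorem~12.2]{R}. If $B$ were empty, $u(t,\cdot)$ would be infinite off a hyperplane $\re\langle v,\xi\rangle=b$ with $v\ne0$. Then $\Phi_t^{**}(z+sv)=\Phi_t^{**}(z)+sb$ for real $s$, so $v\in L$. Hence $B\neq\emptyset$. The last supremum may therefore be taken over $B$ \cite[Corollary~12.2.2]{R}. Being finite and concave-convex, $u$ is continuous on $J\times B$ \cite[Theorem~35.1]{R}.

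Let $\xi(\zeta)$ be a complex affine map. We claim that
\[
m(\zeta)=u(\re\zeta,\xi(\zeta))
\]
is subharmonic on $\{\zeta\in J+i\R:\xi(\zeta)\in B\}$. Take a closed disk $\Delta$ in this set with center $\zeta_0$, and a harmonic polynomial $H$ with $m\le H$ on $\partial\Delta$. The pluriharmonic function
\[
\Psi(\zeta,z)=\re\langle z,\xi(\zeta)\rangle-H(\zeta)
\]
is at most $\Phi$ over $\partial\Delta$. Lemma~\ref{lem:comp} gives $m(\zeta_0)\le H(\zeta_0)$. As $m$ is continuous, the claim follows.

Constant maps $\xi(\zeta)$ show that $u$ is convex in $t$. It is also concave, so
\[
u(t,\xi)=u_0(\xi)+t\,a(\xi)\quad\text{on }J\times B,
\]
with $u_0$ and $a$ real and continuous. Convolve in $\xi$ with a nonnegative mollifier. This preserves the claim and gives smooth functions $u_0^\eps,a^\eps$. Along the line $\xi(\zeta)=\xi_0+(\zeta-\zeta_0)b$, the claim reads
\[
\re\sum_j\frac{\partial a^\eps}{\partial\xi_j}(\xi_0)\,b_j+O(|b|^2)\ge0\qquad(b\in\C^n).
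\]
Thus $\partial a^\eps=0$. Since $a^\eps$ is real and $B$ is connected, letting $\eps\to0$ shows that $a$ is constant. Consequently $\Phi_t^{**}+at$ does not depend on $t$. This gives (ii), and comparison of the kernels identifies $-a$ with $c$.
\end{proof}

\section{Real lines and the equality cases}\label{sec3}

In this section we remove the assumption $L=\{0\}$. Let $1\le r\le n$, and write $z=(x+iy,z')$ with $x,y\in\R^r$ and $z'\in\C^{n-r}$. Suppose that a convex family is invariant under translation in $y$. Let $\mathcal D'$ be the projection of $\mathcal D$ to $J\times\C^{n-r}$. Extend $\Phi$ by $+\infty$, and for $\eta\in\R^r$ put
\begin{equation}\label{eq:marg}
e^{-\Phi^\eta(t,z')}=\int_{\R^r}e^{2x\cdot\eta-\Phi(t,x,z')}\,dx\qquad((t,z')\in\mathcal D').
\end{equation}
This integral is finite exactly when the convex function $x\mapsto\Phi(t,x,z')-2x\cdot\eta$ grows at least linearly, that is, when it is bounded above on no ray. By the property of rays in $\mathcal E$, this condition does not depend on $(t,z')$. It defines an open convex set $\Gamma$ of values of $\eta$.

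For $\eta\in\Gamma$, Pr\'ekopa's theorem \cite{Pr} on the log-concavity of marginals shows that $(\mathcal D',\Phi^\eta)$ is a convex family. Let $k^\eta(t)$ be its kernel at the origin. When $r=n$, this means $k^\eta(t)=e^{\Phi^\eta(t)}$. Formulas of the following Paley--Wiener type are well known; see for instance \cite{H}.

\begin{lemma}\label{lem:PW}
For every $t\in J$,
\[
k(t)=(2\pi)^{-r}\int_\Gamma k^\eta(t)\,d\eta.
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $f\in A^2(D_t,\Phi_t)$. It is square integrable without weight when $(x,z')$ is confined to a compact set, so it has a Fourier transform $\widehat f$ in $y$. The Cauchy--Riemann equations become $\nabla_x\widehat f=\eta\widehat f$ and $\bar\partial_{z'}\widehat f=0$. The slices in $x$ are convex, hence connected. Thus $\widehat f=e^{x\cdot\eta}g_\eta(z')$, with $g_\eta$ holomorphic on $D_t'$ for almost every $\eta$. By Plancherel's theorem, $g_\eta=0$ for almost every $\eta\notin\Gamma$, and
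\begin{equation}\label{eq:PW}
\|f\|^2=(2\pi)^{-r}\int_\Gamma\|g_\eta\|_\eta^2\,d\eta,\qquad
f=(2\pi)^{-r}\int_\Gamma e^{(x+iy)\cdot\eta}g_\eta(z')\,d\eta.
\end{equation}
Here $\|\cdot\|_\eta$ is the norm of $A^2(D_t',\Phi_t^\eta)$.

Conversely, let $(g_\eta)$ be a measurable family for which the first integral is finite. Near any point of $D_t$, the mean value inequality and \eqref{eq:marg} give
\[
e^{x\cdot\eta}|g_\eta(z')|\le Ce^{-\eps|\eta|}\|g_\eta\|_\eta
\]
for some $\eps>0$. The second integral then converges locally uniformly and defines an element of $A^2(D_t,\Phi_t)$ satisfying \eqref{eq:PW}.

Since $|g_\eta(0)|^2\le k^\eta(t)\|g_\eta\|_\eta^2$, the Cauchy--Schwarz inequality bounds $k(t)$ by the stated integral. For the reverse bound, let $g_\eta$ be the reproducing kernel at $0$ when $|\eta|+k^\eta(t)\le R$, let $g_\eta=0$ otherwise, and let $R\to\infty$. This family is measurable, because the reproducing kernel is the unique minimizer of $\|g\|_\eta^2-2\re g(0)$, which is lower semicontinuous on $\Gamma\times\mathcal O(D_t')$.
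\end{proof}

We can now prove the first three theorems.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Clearly (ii) implies (i). We prove the converse by induction on $n$, the case $n=0$ being trivial. By Proposition~\ref{prop:nolines} we may assume that $r=\dim_\R L\ge1$. Subtracting $ct$ from $\Phi$ makes $k$ constant.

Extend $\gamma$ in \eqref{eq:lin} to a real linear form on $\C^n$, and write it as $\re\ell$ with $\ell$ complex linear. Multiplication by $e^{\ell/2}$ shows that subtracting $\re\ell$ from $\Phi$ does not change $k$. We may thus assume that $\Phi$ is invariant under $L$. The space $L$ contains no complex line, since otherwise Fubini's theorem and $A^2(\C)=\{0\}$ would give $k=0$. After a complex linear change of variables, which multiplies $k$ by a constant, we have $L=i\R^r\times\{0\}$. Lemma~\ref{lem:PW} now applies.

Each $k^\eta$ is either zero or positive and log-convex. In particular it is convex. Since $k$ is constant, the nonnegative quantity
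\[
k^\eta(t_1)+k^\eta(t_2)-2k^\eta\Bigl(\frac{t_1+t_2}2\Bigr)
\]
has integral zero over $\Gamma$. Using rational $t_1,t_2$, we see that $k^\eta$ is affine for almost every $\eta$. A positive affine log-convex function is constant. As $k>0$, there is a set $\Gamma_0\subset\Gamma$ of positive measure such that $k^\eta$ is a positive constant for each $\eta\in\Gamma_0$.

By the induction hypothesis, $D_t'$ and $\Phi_t^\eta$ are independent of $t$ for $\eta\in\Gamma_0$. Fix $z'$ and $t_1,t_2$. The two Laplace transforms \eqref{eq:marg} are real analytic on $\Gamma$ and agree on $\Gamma_0$, so they agree on $\Gamma$. Uniqueness for the Laplace transform gives
\[
e^{-\Phi(t_1,x,z')}=e^{-\Phi(t_2,x,z')}\quad\text{for almost every }x.
\]
Each side is positive and continuous on a convex open set and vanishes elsewhere. Hence the two sides agree for all $x$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
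The function $\log K_{D,\varphi}$ is convex by \cite[Theorem~1.1]{X}. It is not identically $-\infty$, so it is finite everywhere. Suppose that it is affine on a segment $\{p+tv:t\in J\}$, where $v\ne0$ and $0\in J$. Apply Theorem~\ref{thm1} to
\[
D_t=D-p-tv,\qquad\Phi(t,z)=\varphi(z+p+tv).
\]
We obtain $D+tv=D$ and $\varphi(z+tv)=\varphi(z)+ct$ for small $t$, and by iteration for all real $t$. Thus $\varphi$ is affine on the line $p+\R v\subset D$.

Conversely, let $\varphi$ be affine with slope $c$ on a line in $D$ with direction $v$. By \eqref{eq:lin}, applied to the constant family, the same holds on every parallel line meeting $D$. Hence $K_{D,\varphi}(z+tv)=e^{ct}K_{D,\varphi}(z)$, and strict convexity fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Translate so that $p_0=p_1=0$. The law $K_{\lambda D}(0)=\lambda^{-2n}K_D(0)$ shows that dilates give equality. Conversely, assume equality and put
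\[
a_j=K_{D_j}(0)^{-1/(2n)},\qquad E_j=a_j^{-1}D_j,\qquad E_t=(1-t)E_0+tE_1.
\]
With the zero weight, the domains $E_t$ form a convex family over $(0,1)$. Inequality \eqref{eq:BM} gives $k\le1$, and the assumed equality gives $k(a_1/(a_0+a_1))=1$. The convex function $\log k$ attains an interior maximum, so it vanishes identically.

By Theorem~\ref{thm1}, $E_t$ is a fixed domain $E$ for $0<t<1$. If $z\in E_0$, then $z\in(1-t)E_0\subset E$ for small $t>0$. Thus $E_0\subset E$, and in the same way $E_1\subset E$. All three domains have kernel $1$ at the origin. By \eqref{eq:strict}, $E_0=E=E_1$.
\end{proof}

\section{Boundary values and Hadamard's formula}\label{sec4}

The functional $M$ is increasing and homogeneous of degree $2n$, and hence continuous on $\mathcal K$. For $D\in\mathcal K$ we use the polar formula
\[
\int_{\C^n}\phi\,dV=\int_{\partial D}\int_0^\infty\phi(sx)\,s^{2n-1}\,ds\;(x\cdot\nu_D)\,d\sigma(x).
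\]
The factor $x\cdot\nu_D=h_D(\nu_D)$ lies between two positive constants.

For a function $u$ on $D$, write $u_r(z)=u(rz)$ and $Nu(x)=\sup_{0<s<1}|u(sx)|$ for $x\in\partial D$. The domain $D$ is Lipschitz, and its radii are uniformly nontangential. Dahlberg's maximal estimate \cite{Da} (see also \cite{Ke}) therefore gives
\begin{equation}\label{eq:dahl}
\|Nu\|_{L^2(\sigma)}\le C\|u\|_{L^2(\sigma)}
\end{equation}
for every $u$ that is harmonic in $D$ and continuous on $\overline D$.

\begin{lemma}\label{lem:trace}
Let $D\in\mathcal K$ and $F=F_D$. Then $NF\in L^2(\sigma)$, and $F^*(x)=\lim_{r\uparrow1}F(rx)$ exists almost everywhere and in $L^2(\sigma)$. Moreover,
\begin{equation}\label{eq:rellich}
\|F_r-F\|^2_{L^2(D)}=o(1-r),\qquad \int_\Sp h_D\,dS_D=2nM(D).
\end{equation}
\end{lemma}

\begin{proof}
Put $M=M(D)$ and $I(s)=\int_{\partial D}|F(sx)|^2(x\cdot\nu_D)\,d\sigma$. By \eqref{eq:pyth},
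\[
\int_{rD}|F|^2dV=r^{2n}\|F_r\|^2=r^{2n}\bigl(M+\|F_r-F\|^2\bigr).
\]
Hence
\begin{equation}\label{eq:shell}
\int_r^1I(s)s^{2n-1}ds=(1-r^{2n})M-r^{2n}\|F_r-F\|^2.
\end{equation}
In particular, $(F_{r_i})$ is bounded in $L^2(\sigma)$ along some sequence $r_i\uparrow1$. By weak compactness and Mazur's lemma, there are finite convex combinations $G_j$ of $\{F_{r_i}:i\ge j\}$ that converge in $L^2(\sigma)$. They are holomorphic near $\overline D$ and tend to $F$ locally uniformly in $D$. Apply \eqref{eq:dahl} to $G_l-G_j$ and let $l\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:approx}
\|N(F-G_j)\|_{L^2(\sigma)}\longrightarrow0.
\end{equation}
Thus $NF\in L^2(\sigma)$. The oscillation of $F(rx)$ as $r\uparrow1$ is at most $2N(F-G_j)(x)$ for every $j$. So the radial limit exists almost everywhere, and in $L^2(\sigma)$ by dominated convergence.

Next let $u$ be holomorphic on $D$ with $A=\|Nu\|^2_{L^2(\sigma)}<\infty$, and let $\mu$ be the Minkowski functional of $D$. Interior estimates on balls of radius comparable to $\tau$ give
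\[
\int_{\{1-2\tau<\mu\le1-\tau\}}|\nabla u|^2dV\le\frac C{\tau^2}\int_{\{1-3\tau<\mu<1\}}|u|^2dV\le\frac{CA}\tau.
\]
Summing over $\tau=2^j(1-r)$, we get $\int_{rD}|\nabla u|^2dV\le CA/(1-r)$. For $r\ge1/2$, integration along radii then bounds $\int_{rD}|u_r-u|^2dV$ by $CA(1-r)$. The polar formula gives the same bound on $D\setminus rD$. Thus
\[
\|u_r-u\|^2\le C(1-r)\|Nu\|^2_{L^2(\sigma)}.
\]
Apply this to $u=F-G_j$. Since $\|(G_j)_r-G_j\|^2=O((1-r)^2)$ for fixed $j$, \eqref{eq:approx} yields the first assertion of \eqref{eq:rellich}. Dividing \eqref{eq:shell} by $1-r$ and letting $r\uparrow1$ gives the second.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $D_j\to D$ in $\mathcal K$. Let $G_j$ be holomorphic near $\overline{D_j}$, with $\sup_j\|G_j\|_{L^2(D_j)}<\infty$ and $G_j\to F_D$ locally uniformly in $D$. Then, for every positive $f\in C(\Sp)$,
\[
\liminf_{j\to\infty}\int_{\partial D_j}f(\nu_{D_j})|G_j|^2d\sigma\ge\int_\Sp f\,dS_D.
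\]
\end{lemma}

\begin{proof}
Parametrize $\partial D_j$ radially by $x_j=\rho_j(x)x$, $x\in\partial D$, and put $\nu_j=\nu_{D_j}(x_j)$. Then $\rho_j\to1$ uniformly. Limits of supporting hyperplanes are supporting hyperplanes, so $\nu_j\to\nu_D$ almost everywhere. By the polar formula, the Jacobians are
\[
\theta_j=\rho_j^{2n}\,\frac{x\cdot\nu_D}{x_j\cdot\nu_j}.
\]
They lie between positive constants and tend to $1$ almost everywhere.

Passing to a subsequence, we may assume that the integrals converge to their lower limit, that it is finite, and that $G_j(x_j)$ converges weakly in $L^2(\sigma)$ to some $G$. For smooth $\phi$ and $1\le a\le n$, the divergence theorem gives
\[
\int_{\partial D_j}G_j\,\phi\,(\nu_{D_j})_a\,d\sigma=2\int_{D_j}G_j\frac{\partial\phi}{\partial\bar z_a}\,dV,
\]
where $(\cdot)_a$ is the $a$th complex coordinate. The $L^2$ bound and the local convergence allow passage to the limit on the right. Hence
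\[
\int_{\partial D}G\,\phi\,(\nu_D)_a\,d\sigma=2\int_DF_D\frac{\partial\phi}{\partial\bar z_a}\,dV.
\]
Using $(F_D)_r$ on $D$ gives the same identity with $F_D^*$ in place of $G$. Therefore $G=F_D^*$. The functions $(f(\nu_j)\theta_j)^{1/2}G_j(x_j)$ thus converge weakly to $f(\nu_D)^{1/2}F_D^*$, and the norm is weakly lower semicontinuous.
\end{proof}

\begin{proposition}\label{prop:had}
Let $D\in\mathcal K$ and $f\in C(\Sp)$. For small real $\eps$, put
\[
D[\eps]=\{z:z\cdot\nu<h_D(\nu)+\eps f(\nu)\text{ for all }\nu\in\Sp\}.
\]
Then
\[
\frac d{d\eps}\Big|_{\eps=0}M(D[\eps])=\int_\Sp f\,dS_D.
\]
\end{proposition}

\begin{proof}
Write $h=h_D$ and $F=F_D$. Assume first that $f>0$ and $\eps>0$. The convex function
\[
\tau(z)=\max_{\nu\in\Sp}\frac{z\cdot\nu-h(\nu)}{f(\nu)}
\]
has sublevel sets $\{\tau<s\}=D[s]$. Where it is differentiable, $\nabla\tau=\nu/f(\nu)$, with $\nu$ the outer normal of the level set. Let $F^\eps$ be the extremal of $D[\eps]$. By \eqref{eq:pyth} on $D$ and the coarea formula,
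\[
M(D[\eps])-M(D)=\|F^\eps-F\|^2_{L^2(D)}+\eps\int_0^1\int_{\partial D[\eps s]}f(\nu)|F^\eps|^2d\sigma\,ds.
\]
The left side tends to zero, so $F^\eps\to F$ in $L^2(D)$. Lemma~\ref{lem:lsc} applies for each fixed $s\in(0,1)$, and Fatou's lemma gives
\[
\liminf_{\eps\downarrow0}\frac{M(D[\eps])-M(D)}\eps\ge\int f\,dS_D.
\]

For the upper bound, choose $A$ with $f<Ah$ and put $r=(1+A\eps)^{-1}$. The function $F_r$ is holomorphic on $r^{-1}D\supset D[\eps]$. Using it as a competitor, we get
\[
M(D[\eps])\le M(D)+\|F_r-F\|^2_{L^2(D)}+\int_{D[\eps]\setminus D}|F_r|^2dV.
\]
The middle term is $o(\eps)$ by \eqref{eq:rellich}. If $x\in\partial D$ has normal $\nu$ and $sx\in D[\eps]$, then $s<1+\eps f(\nu)/h(\nu)$. So the last term is at most
\[
\int_{\partial D}h(\nu)\int_1^{1+\eps f(\nu)/h(\nu)}|F(rsx)|^2s^{2n-1}ds\,d\sigma
=\eps\int f\,dS_D+o(\eps),
\]
by dominated convergence and $NF\in L^2(\sigma)$. This proves the formula for the right derivative when $f>0$.

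For general $f$, choose $A$ with $f+Ah>0$ and write
\[
h+\eps f=(1-A\eps)\Bigl(h+\frac{\eps}{1-A\eps}(f+Ah)\Bigr).
\]
By homogeneity and \eqref{eq:rellich}, the right derivative is
\[
-2nAM(D)+\int(f+Ah)\,dS_D=\int f\,dS_D.
\]
Replacing $f$ by $-f$ gives the left derivative.
\end{proof}

\begin{corollary}\label{cor:mink}
For $D,E\in\mathcal K$,
\begin{equation}\label{eq:mink}
\int_\Sp h_E\,dS_D\ge2n\,M(D)^{1-\frac1{2n}}M(E)^{\frac1{2n}},
\end{equation}
with equality if and only if $E=\lambda D$ for some $\lambda>0$.
\end{corollary}

\begin{proof}
By \eqref{eq:BM}, the function
\[
g(\eps)=M(D+\eps E)^{\frac1{2n}}-M(D)^{\frac1{2n}}-\eps M(E)^{\frac1{2n}}
\]
is concave and nonnegative on $[0,\infty)$, and $g(0)=0$. By Proposition~\ref{prop:had} with $f=h_E$, inequality \eqref{eq:mink} says that $g'(0)\ge0$. Equality holds exactly when $g\equiv0$, and Theorem~\ref{thm3} applies.
\end{proof}

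\section{The Minkowski problem}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The proof has five steps.

\smallskip
\emph{Step 1: Compactness.}
Let $r(D)$ be the distance from $0$ to $\partial D$, and let $R(D)=\sup_D|z|$. After a unitary change of coordinates,
\[
D\subset\{\re z_1<r(D)\}\times\{z'\in\C^{n-1}:|z'|<R(D)\}.
\]
The kernel of this product gives $M(D)\le C_n\,r(D)^2R(D)^{2n-2}$. By Blaschke's selection theorem, each set
\begin{equation}\label{eq:compact}
\{D\in\mathcal K:R(D)\le C,\ M(D)\ge1/C\}
\end{equation}
is therefore compact in $\mathcal K$. For $S\in\mathcal M$, the number $c_S=\min_{e\in\Sp}\int(e\cdot\nu)_+\,dS(\nu)$ is positive. Since $h_D(\nu)\ge(z\cdot\nu)_+$ for $z\in D$, we have
\begin{equation}\label{eq:diam}
\int h_D\,dS\ge c_S\,R(D).
\end{equation}

\smallskip
\emph{Step 2: $S_D$ belongs to $\mathcal M$.}
The measure is finite by Lemma~\ref{lem:trace}. Suppose that it is carried by $\{\nu:e\cdot\nu\le0\}$ for some $e\in\Sp$. The domain $E=D+[0,e]$ satisfies $h_E=h_D$ on this hemisphere. Then \eqref{eq:rellich} and \eqref{eq:mink} give $M(E)\le M(D)$, contrary to \eqref{eq:strict}.

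\smallskip
\emph{Step 3: Uniqueness.}
If $S_D=S_E$, then
\[
2nM(E)=\int h_E\,dS_D\ge2n\,M(D)^{1-\frac1{2n}}M(E)^{\frac1{2n}}.
\]
Hence $M(E)\ge M(D)$, and by symmetry $M(E)=M(D)$. Equality thus holds in \eqref{eq:mink}, so $E=\lambda D$. Homogeneity forces $\lambda=1$.

\smallskip
\emph{Step 4: Existence.}
Given $S\in\mathcal M$, consider the continuous, dilation invariant functional
\[
Q(D)=M(D)^{\frac1{2n}}\Big/\int h_D\,dS.
\]
Normalize a maximizing sequence by $\int h_D\,dS=1$. By \eqref{eq:diam} it lies in a set of the form \eqref{eq:compact}, so $Q$ has a maximizer $D$. For $f\in C(\Sp)$ we have $h_{D[\eps]}\le h_D+\eps f$, and therefore
\[
M(D[\eps])^{\frac1{2n}}\le Q(D)\int(h_D+\eps f)\,dS.
\]
This holds for small $\eps$ of either sign, with equality at $\eps=0$. Proposition~\ref{prop:had} gives
\[
\frac1{2n}M(D)^{\frac1{2n}-1}S_D=Q(D)\,S.
\]
Since $S_{\lambda D}=\lambda^{2n-1}S_D$, a dilate of $D$ has Bergman area measure $S$.

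\smallskip
\emph{Step 5: Continuity.}
Let $D_j\to D$ in $\mathcal K$. Then $M(D_j)\to M(D)$. Montel's theorem, Fatou's lemma, and uniqueness of the extremal show that $F_{D_j}\to F_D$ locally uniformly. Choose $r_j\uparrow1$ so that $(F_{D_j})_{r_j}$ is within $1/j$ of $F^*_{D_j}$ in $L^2(\partial D_j)$. Lemma~\ref{lem:lsc} gives
\[
\liminf_j\int f\,dS_{D_j}\ge\int f\,dS_D\qquad(f>0).
\]
By \eqref{eq:rellich}, the masses of $S_{D_j}$ are bounded and $\int h_D\,dS_{D_j}\to\int h_D\,dS_D$. For arbitrary $f\in C(\Sp)$, apply the displayed inequality to $Ah_D\pm f$ with $A$ large. This proves that $S_{D_j}\to S_D$ weakly.

Conversely, suppose that $S_{D_j}\to S_D$ weakly. Then $c_{S_{D_j}}\to c_{S_D}>0$. By \eqref{eq:rellich} and \eqref{eq:diam}, and since $M$ is at most the volume,
\[
c\,R(D_j)\le M(D_j)\le C\,R(D_j)^{2n}
\]
with positive constants independent of $j$. Thus $R(D_j)$ and $M(D_j)$ are bounded away from zero. Taking $E$ to be the unit ball in \eqref{eq:mink} bounds $M(D_j)$, and hence $R(D_j)$, from above. The sequence therefore lies in a set of the form \eqref{eq:compact}. By the continuity just proved and Step~3, its only limit point is $D$.
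\end{proof}

\section{Symmetries and centers}\label{sec6}

Geometric properties of a domain can be read from its Bergman area measure.

\begin{corollary}
Let $D\in\mathcal K$. A unitary map preserves $D$ if and only if it preserves $S_D$. In particular, $D$ is balanced if and only if $S_D$ is invariant under all maps $\nu\mapsto e^{i\theta}\nu$. In that case $S_D$ is the classical surface area measure of $D$.
\end{corollary}

\begin{proof}
For a unitary map $U$ we have $S_{UD}=U_*S_D$, so the first assertion follows from Theorem~\ref{thm4}. A convex domain invariant under the circle action is balanced. On such a domain the extremal is rotation invariant, so $F_D=1$.
\end{proof}

\begin{corollary}
Let $D\in\mathcal K$. Then $\int_\Sp\nu\,dS_D(\nu)=0$ if and only if the origin is the unique minimum point of $K_D$.
\end{corollary}

\begin{proof}
Take $f(\nu)=v\cdot\nu$ in Proposition~\ref{prop:had}. Then $D[\eps]=D+\eps v$ and $M(D[\eps])=1/K_D(-\eps v)$. Hence
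\[
\int_\Sp\nu\,dS_D(\nu)=M(D)\,\nabla\log K_D(0).
\]
The assertion follows from the strict convexity of $\log K_D$.
\end{proof}

\section*{Final remarks}

Theorems~\ref{thm1}--\ref{thm3} apply to all convex data with positive kernel. Theorem~\ref{thm4} is confined to bounded domains, since its proof uses \eqref{eq:dahl} and Blaschke's theorem.

Two questions are left open. The first is regularity: does a smooth positive density of $S_D$ force $D$ to be smooth and strongly convex? Possible zeros of $F_D^*$ are an obstacle when $n\ge2$. The second is stability: can the deficit in \eqref{eq:BM} be bounded below by a power of the Hausdorff distance between the normalized domains?

\end{document}
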